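# A short proof of Barker's conjecture on tensor products of cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal and maximal tensor products of two finite-dimensional proper cones coincide if and only if one of the cones is simplicial. Van Dobben de Bruyn proved this for nearly all pairs of cones, and Aubrun, Lami, Palazuelos and Plávala proved it in general. We give a self-contained proof of the general statement in about two pages, using only compactness, supporting hyperplanes and an elementary bilinear inequality.

## 1. Introduction

All vector spaces are real and finite-dimensional. A convex cone $C\subseteq V$ is *proper* if it is closed, pointed ($C\cap -C=\{0\}$) and generating ($C-C=V$). It is *simplicial* if it is generated by a basis of $V$. Its dual cone is $C^*=\{f\in V^*: f\ge0\text{ on }C\}$.

For cones $C\subseteq V$ and $D\subseteq W$, the minimal (projective) and maximal (injective) tensor products are

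$$
\begin{aligned}
C\otimes_{\min}D&=\Big\{\textstyle\sum_{k=1}^n p_k\otimes q_k:\ n\in\mathbb N,\ p_k\in C,\ q_k\in D\Big\},\\
C\otimes_{\max}D&=\{\omega\in V\otimes W:\ (f\otimes g)(\omega)\ge0\ \text{ for all } f\in C^*,\ g\in D^*\}.
\end{aligned}
$$

The first is always contained in the second. Barker [4] conjectured the following.

**Theorem.** *Let $C$ and $D$ be proper cones. Then $C\otimes_{\min}D=C\otimes_{\max}D$ if and only if $C$ or $D$ is simplicial.*

### Previous results

The following special cases were proved separately:

- $D$ is the cone over a square (Namioka and Phelps [10]);
- $D=C^*$ (Barker and Loewy [5]);
- both cones are polyhedral (Poole [11]);
- one cone is polyhedral and the other is a positive semidefinite cone (Huber and Netzer [9]);
- both cones are three-dimensional (Aubrun, Lami and Palazuelos [1]).

The memoir of van Dobben de Bruyn [7] culminates in a proof for nearly all pairs. It covers the case where $\dim V\ge\dim W$ and $C$ is smooth or strictly convex, by means of a generalized John decomposition. It also covers all pairs of polyhedral, second-order and positive semidefinite cones. This is the result of [7] that we reprove, with the extra hypotheses removed. The memoir's structural theory (mapping properties, lineality spaces, faces) is neither used nor reproved here.

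The full theorem is due to Aubrun, Lami, Palazuelos and Plávala [2]. Their proof has two halves.

1. Every non-simplicial cone admits a "kite-square sandwiching", between a kite and a square with all four corners removed. This half takes two sections of [2] and uses convex geometry and algebraic topology.
2. Two sandwichings produce a tensor in the maximal product that violates a strict form of the CHSH inequality [6]. This half rests on a polynomial identity, verified by a long expansion or by computer algebra.

The same authors later gave a more direct treatment of the second half [3]. There they quote the first half, whose proof they call "highly technical". The combination of [2] and [3] is the simplest previous proof that I know.

### What is new

The new contribution is the proof, chiefly the replacement of the technical first half.

- **Less geometry is needed.** In the notation of Lemma 1 below, a sandwiching requires all four sums $f_1+f_2$, $f_2+f_3$, $f_3+f_4$, $f_4+f_1$ to be strictly positive [3, Theorem 3]. A sharper equality case for CHSH (Lemma 2), together with identity (4), removes both conditions that involve $f_3$.
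- **What remains has a direct proof.** The functional $f_3$ need not expose a face, and we may start from any exposed ray. Two extremal choices then give Lemma 1: a face of least dimension, and the largest $\lambda$ with $-\lambda L\subseteq L$ for a convex body $L$. No algebraic topology or approximation argument is needed.

The overall strategy is that of [2, 3]. So are the idea of pairing a point with a small opposite face and projecting along both, the tensor $\omega$, the CHSH witness, and the factorization of its value with the accompanying change of sign. The argument with $\lambda$ is a classical proof of Hammer's theorem [8] that every point of a convex body lies on an affine diameter. Everything is proved below.

### Conventions

We use only the following textbook facts about a proper cone $C$, together with the separation theorem (see [12]).

- A nonzero element of $C^*$ is positive on $\operatorname{int}C$.
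- There is a functional $u$ that is positive on $C\setminus\{0\}$. For every such $u$, the base $\{z\in C:u(z)=1\}$ is compact.
- A *face* of $C$ is a convex subcone $F$ such that $p,q\in C$ and $p+q\in F$ imply $p,q\in F$. Faces are closed. Every face other than $C$ is annihilated by a nonzero element of $C^*$. Every relative boundary point of a face lies in a face of smaller dimension.

## 2. Two crossing chords

A *kite* in a cone is a quadruple $(x_1,x_2,x_3,x_4)$ of elements of the cone with

$$x_1+x_3=x_2+x_4.$$

**Lemma 1.** *Let $C\subseteq V$ be a proper cone that is not simplicial. Then there are a kite $(x_i)$ in $C$ and a kite $(f_i)$ in $C^*$ such that*

*(a) $f_i(x_i)=0$ for $i=1,2,3,4$;*

*(b) $C\cap\ker f_1=\mathbb R_+x_1$, and $f_2(x_1)>0$ and $f_4(x_1)>0$.*

For the cone over a disc, think of the endpoints of two diameters and the four tangent lines at those points.

*Proof.* We use induction on $\dim V$. For $V=\{0\}$ there is nothing to prove.

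Take a compact base $\{z\in C:\ell(z)=1\}$, and let $x$ be a point of it with the largest Euclidean norm. The functional $\alpha=|x|^2\ell-\langle x,\cdot\rangle$ lies in $C^*$, and $C\cap\ker\alpha=\mathbb R_+x$.

**Step 1: a smallest opposite face.** Call a face $F$ *opposite* if $\mathbb R_+x+F$ meets $\operatorname{int}C$. Moving from an interior point in the direction $-x$, we eventually reach the boundary of $C$. So some face other than $C$ is opposite.

Let $F$ be an opposite face of least dimension, and let $\beta\in C^*\setminus\{0\}$ vanish on $F$. Since $\beta$ is positive on $\operatorname{int}C$, we have $\beta(x)>0$. Put $U=\mathbb Rx\oplus\operatorname{span}F$. We claim that

$$C\cap U=\mathbb R_+x+F. \tag{1}$$

The inclusion $\supseteq$ is clear. For the other, fix $\mu x+y\in\operatorname{int}C$ with $\mu\ge0$ and $y\in F$. Let $\nu x+z\in C$ with $z\in\operatorname{span}F$. Applying $\beta$ gives $\nu\ge0$. For every $t\ge0$,

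$$(\mu+t\nu)x+(y+tz)\in\operatorname{int}C,$$

so every face containing $y+tz$ is opposite. By minimality, the half-line $y+\mathbb R_+z$ never meets the relative boundary of $F$, and therefore it stays in $F$. Hence $z=\lim_{t\to\infty}(y+tz)/t\in F$. This proves (1).

Suppose that $U=V$. Then $C=\mathbb R_+x\oplus F$, so $F$ is a non-simplicial proper cone in its span. Take the two kites for $F$ given by induction, and extend the four functionals to $V$ by giving each the value $1$ at $x$. The resulting kites satisfy (a) and (b) for $C$. So we may assume that $U\ne V$.

**Step 2: a chord across $U$.** The functional $u=\alpha+\beta$ is positive on $C\setminus\{0\}$, so $K=\{z\in C:u(z)=1\}$ is compact. Let $\pi:V\to V/U$ be the quotient map, and put $L=\pi(K)$. Since $U$ meets $\operatorname{int}C$, we have $\mathbb R_+L=\pi(C)=V/U$. Thus the compact convex set $L$ has $0$ in its interior.

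Let $\lambda>0$ be the largest number with $-\lambda L\subseteq L$. By maximality, $-\lambda L$ touches the boundary of $L$. So there are $p,q\in K$ with

$$\pi(q)=-\lambda\pi(p)\in\partial L.$$

A supporting hyperplane of $L$ at $\pi(q)$ gives a functional $h\in V^*$ that vanishes on $U$. As $0\in\operatorname{int}L$, we can scale it so that $\max_Kh=h(q)=\lambda$. Then $h(p)=-1$, and the inclusion $-\lambda L\subseteq L$ gives $h\ge-1$ on $K$. Hence

$$f_1=\alpha,\qquad f_2=\frac{u+h}{1+\lambda},\qquad f_3=\beta,\qquad f_4=\frac{\lambda u-h}{1+\lambda}$$

form a kite in $C^*$.

Put $x_2=\lambda p$ and $x_4=q$. Then $x_2+x_4\in C\cap U$. By (1), we can write $x_2+x_4=x_1+x_3$ with $x_1\in\mathbb R_+x$ and $x_3\in F$. Property (a) holds by construction.

If $x_1=0$, then $x_2+x_4\in F$, so $q\in F\subseteq U$, contrary to $h(q)=\lambda$. Thus $x_1$ is a positive multiple of $x$. Since $h(x_1)=0<u(x_1)$, property (b) follows. ∎

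## 3. An inequality

**Lemma 2.** *For kites $s=(s_i)$ and $t=(t_i)$ in $\mathbb R_+$,*

$$B(s,t):=s_1t_3+s_3t_1+(s_1-s_2)(t_1-t_2)\ \ge\ 0.$$

*The inequality is strict if $s_1+s_2$, $t_1+t_2$, $s_4$ and $t_4$ are all positive.*

*Proof.* The relations $t_1-t_2=t_4-t_3$ and $s_3+s_1-s_2=s_4$ give, respectively,

$$
\begin{aligned}
B(s,t)&=s_2t_3+s_3t_1+(s_1-s_2)t_4,\\
B(s,t)&=s_1t_3+s_4t_1+(s_2-s_1)t_2.
\end{aligned}
$$

In at least one of these expressions every term is nonnegative. Now assume that the four listed numbers are positive.

- If $s_1>s_2$, then $B\ge(s_1-s_2)t_4>0$.
- If $s_1<s_2$, then $B\ge s_4t_1+(s_2-s_1)t_2>0$, since $t_1+t_2>0$.
- If $s_1=s_2$, then $s_1>0$, and $B=s_1t_3+s_4t_1>0$, since $t_1+t_3\ge t_4>0$. ∎

## 4. Proof of the Theorem

Suppose that one of the cones, say $C$, is generated by a basis $(e_i)$. The dual basis $(e_i^*)$ lies in $C^*$. If $\omega=\sum_i e_i\otimes q_i\in C\otimes_{\max}D$, then $g(q_i)=(e_i^*\otimes g)(\omega)\ge0$ for all $g\in D^*$. So $q_i\in D$, and $\omega\in C\otimes_{\min}D$.

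Now suppose that neither cone is simplicial. Lemma 1 gives kites $(x_i),(f_i)$ for $C$ and $(y_i),(g_i)$ for $D$. Put

$$a=f_2(x_1),\qquad b=f_3(x_4),\qquad a'=g_2(y_1),\qquad b'=g_3(y_4).$$

Exchanging the indices $2$ and $4$ in both $(x_i)$ and $(f_i)$ preserves the conclusion of Lemma 1. It reverses the sign of $a-b$, because the old and new values add up to

$$(f_2+f_4)(x_1)-f_3(x_2+x_4)=(f_1+f_3)(x_1)-f_3(x_1+x_3)=0.$$

We may therefore assume that

$$(a-b)(a'-b')\le0. \tag{2}$$

Write

$$
\begin{aligned}
v&=x_1-x_2=x_4-x_3, &\qquad \varphi&=f_1-f_2=f_4-f_3,\\
w&=y_1-y_2=y_4-y_3, & \psi&=g_1-g_2=g_4-g_3,
\end{aligned}
$$

and define

$$\omega=x_1\otimes y_1+x_3\otimes y_3-v\otimes w,\qquad 
\Phi=f_1\otimes g_3+f_3\otimes g_1+\varphi\otimes\psi.$$

**The tensor $\omega$ lies in $C\otimes_{\max}D$.** Given $f\in C^*$ and $g\in D^*$, consider the kites

$$s=(f(x_1),f(x_2),f(x_3),f(x_4)),\qquad t=(g(y_3),g(y_4),g(y_1),g(y_2)).$$

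Then $(f\otimes g)(\omega)=B(s,t)\ge0$ by Lemma 2.

**Two evaluations.** Put $c=\varphi(v)$ and $c'=\psi(w)$. Property (a) gives $f_2(v)=a$ and $\varphi(x_4)=-b$, and

$$f_1(v)=c+a,\qquad f_3(v)=b,\qquad \varphi(x_1)=-a,\qquad \varphi(x_3)=-(c+b).$$

The same formulas hold for $D$, with primes. Evaluating the three terms of $\Phi$ in order, and using (a) and (2), we get

$$
\begin{aligned}
\Phi(\omega)&=-(c+a)b'-b(c'+a')+\big[aa'+(c+b)(c'+b')-cc'\big]\\
&=(a-b)(a'-b')\ \le\ 0.
\end{aligned}
\tag{3}
$$

Also $f_4(v)=-f_4(x_3)$ and $g_4(w)=-g_4(y_3)$. So the last two terms of $\omega$ cancel under $f_4\otimes g_4$, and (b) gives

$$(f_4\otimes g_4)(\omega)=f_4(x_1)\,g_4(y_1)>0. \tag{4}$$

**The tensor $\omega$ does not lie in $C\otimes_{\min}D$.** Suppose that $\omega=\sum_kp_k\otimes q_k$ with $p_k\in C\setminus\{0\}$ and $q_k\in D\setminus\{0\}$. By Lemma 2,

$$\Phi(p_k\otimes q_k)=B\big((f_i(p_k))_i,\,(g_i(q_k))_i\big)\ge0\qquad\text{for every }k.$$

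By (b), we have $(f_1+f_2)(p_k)>0$ and $(g_1+g_2)(q_k)>0$ for every $k$. By (4), some $k$ also satisfies $f_4(p_k)>0$ and $g_4(q_k)>0$. For this $k$ the inequality is strict. Hence $\Phi(\omega)>0$, contradicting (3). ∎

## 5. Consequences

**The statements of [7, §1.8].** Let $\dim V\ge\dim W$, and let the proper cone $C$ be smooth or strictly convex. If $C$ is simplicial, then $\dim V\le2$, so every proper cone $D\subseteq W$ is simplicial too. The Theorem therefore says that the two products agree exactly when $D$ is simplicial.

The statement on polyhedral, second-order and positive semidefinite cones is a special case of the Theorem. For the corollary on operator systems, take $D$ to be the cone of complex positive semidefinite $n\times n$ matrices, which is not simplicial for $n\ge2$. The minimal and maximal operator systems over $C$ thus agree at a given level $n\ge2$ if and only if $C$ is simplicial.

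**Arbitrary closed cones.** The memoir also treats closed cones that need not be pointed or generating. It proves that their minimal product is closed, extending a result of Tam [13], and it gives a necessary condition for the two products to agree. For completeness we recover both results, with a condition that is also sufficient.

Given a closed convex cone $C\subseteq V$, write $V=V_0\oplus V_1\oplus V_2$ with $V_1=C\cap-C$ and $V_0\oplus V_1=C-C$. Then $C=C_0\oplus V_1\oplus\{0\}$, where $C_0=C\cap V_0$ is proper in $V_0$. Decompose $D=D_0\oplus W_1\oplus\{0\}$ in the same way. The cone in the zero space counts as simplicial.

**Corollary.** *For closed convex cones $C$ and $D$, the cone $C\otimes_{\min}D$ is closed. It equals $C\otimes_{\max}D$ if and only if all of the following hold:*

1. *$C_0$ or $D_0$ is simplicial;*
2. *$C$ is pointed or $D$ is generating;*
3. *$D$ is pointed or $C$ is generating.*

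*Proof.* Both products distribute over direct sums, so we compare them on each block $V_i\otimes W_j$. The definitions give the following.

| $(i,j)$ | minimal product | maximal product |
|---|---|---|
| $(0,1),(1,0),(1,1)$ | the whole block | the whole block |
| $(0,2),(2,0),(2,2)$ | $\{0\}$ | $\{0\}$ |
| $(1,2),(2,1)$ | $\{0\}$ | the whole block |

The blocks in the last row vanish exactly when conditions 2 and 3 hold. On the block $(0,0)$, the Theorem gives condition 1.

For closedness, only the block $(0,0)$ needs attention. Let $K$ and $K'$ be compact bases of $C_0$ and $D_0$, defined by functionals $u$ and $u'$. Then $C_0\otimes_{\min}D_0$ is generated by the compact convex set $\operatorname{conv}\{p\otimes q:p\in K,\ q\in K'\}$. This set avoids $0$, because $u\otimes u'=1$ on it. So the cone it generates is closed. ∎
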